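\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Criteria for logarithmic good reduction in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed of characteristic $p>0$. We characterise the smooth projective $K$-varieties with logarithmic good reduction, in any dimension. They are those which acquire a log smooth model with reduced special fibre when suitable projective coordinates are rescaled by rational powers of a uniformiser; the denominators may be divisible by $p$. The main step shows that a normal model which is log smooth both potentially and at the generic points of its special fibre has a log smooth modification. For varieties with a toroidal stable model, we deduce a criterion in terms of pluricanonical forms, and a criterion in terms of wild inertia which contains the theorem of T.~Saito and Stix. We also compute the $p$-part of the index.
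\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $R$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $X$ be a smooth, projective, geometrically connected $K$-variety.

A curve of genus at least $2$ has logarithmic good reduction exactly when its $\ell$-adic cohomology is tamely ramified, and exactly when it becomes semistable over a tame extension. This is due to T.~Saito and Stix \cite{Sa,Sa2,St}. Bellardini--Smeets \cite{BS} proved the analogue for abelian varieties.

Mitsui--Smeets \cite{MS} showed that curves of genus $1$ behave differently (see also Lodh \cite{Lo}). Such a curve can be cohomologically tame without having logarithmic good reduction. It can also have logarithmic good reduction without acquiring a point over any tame extension. Their criterion in the delicate case rests on homogeneity: the N\'eron model acts transitively on the special fibre, so log smoothness at one point spreads to all points.

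In higher dimension, the main general tool is Gabber's modification theorem, developed by Illusie--Temkin \cite{IT}. It produces a log smooth model over $K$ from an equivariant one over a \emph{tame} Galois extension, and so it does not account for the curves just mentioned.

\subsection{Question}
Suppose that $X$ is known to have semistable reduction over some finite extension of $K$, possibly wildly ramified. How can one decide whether $X$ has logarithmic good reduction over $K$ itself?

\subsection{Results}
A \emph{model} of $X$ is a normal, flat, projective $R$-scheme $\cX$ with generic fibre $X$. For a finite extension $L/K$, let $\cX_L$ be the normalisation of $\cX\otimes_RR_L$. We call $\cX$
\begin{itemize}
\item \emph{saturated} if it is log smooth with reduced special fibre, as semistable models are;
\item \emph{potentially log smooth} if $\cX_L$ is log smooth over $R_L$ for some $L$;
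\item \emph{generically log smooth} if it is log smooth at each generic point of its special fibre $\cX_s$.
\end{itemize}
The quotient of a Galois equivariant semistable model is potentially log smooth. Generic log smoothness is an elementary condition (Lemma \ref{lemm:generic}), which holds whenever the multiplicities of $\cX_s$ are prime to $p$.

Put $R_n=R[\tau]/(\tau^n-\pi)$ and $K_n=R_n[1/\pi]$. The group scheme $\mu_n$ acts on $R_n$ for every $n$, including multiples of $p$. Our first result is proven in \S\ref{sec:torific}.

\begin{theo}\label{theo:main}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ has logarithmic good reduction;
\item[(b)] $X$ has a model which is both potentially and generically log smooth;
\item[(c)] for some $n$, the action of $\mu_n$ on $X_{K_n}$ extends to a saturated model over $R_n$;
\item[(d)] there are an embedding $X\subset\operatorname{Proj}K[x_0,\dots,x_N]$ and integers $n\geq1$, $a_0,\dots,a_N$ such that the closure of $X_{K_n}$ in $\operatorname{Proj}R_n[\tau^{a_0}x_0,\dots,\tau^{a_N}x_N]$ is a saturated model.
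\end{itemize}
More precisely, every model $\cX$ as in \textup{(b)} is dominated by a log smooth model, and $\cX_{K_n}$ is as in \textup{(c)} whenever $n$ is divisible by the multiplicities of $\cX_s$.
\end{theo}

No homogeneity is needed here, and no restriction is placed on the ramification of $L/K$.

In many cases a single model decides the question. Let $L/K$ be finite Galois with group $G$ and wild inertia subgroup $P$. Let $\cY$ be a $G$-equivariant saturated model of $X_L$, with special fibre $Y$ and relative log canonical bundle $\omega_\cY$. Call a component of $Y$ \emph{essential} if it is not ruled, or if some global section of a positive power of $\omega_\cY$ does not vanish identically on it.

If $\omega_\cY$ is ample, then all components are essential and equivariance is automatic (Remark \ref{rema:stable}). All components are also essential if $\omega_\cY$ is trivial, or if $Y$ is smooth and not ruled. The next two theorems are proven in \S\ref{sec:criteria}.

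\begin{theo}\label{theo:lattice}
Assume that all components of $Y$ are essential. Let $\cH$ be a very ample $G$-linearised line bundle on $\cY$, and let $H$ be the line bundle which it induces on $X$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ has logarithmic good reduction;
\item[(b)] $X$ has logarithmic good reduction over a finite tame extension of $K$;
\item[(c)] $\cY/G$ is generically log smooth;
\item[(d)] the lattice $H^0(\cY,\cH)$ is spanned by elements $cs$ with $c\in L$ and $s\in H^0(X,H)$.
\end{itemize}
\end{theo}

If $\omega_\cY$ is ample, we may take $\cH=\omega_\cY^{\otimes m}$. Logarithmic good reduction is then read off from one lattice of pluricanonical forms. Next we determine how much of this the Galois action sees.

\begin{theo}\label{theo:inertia}
Assume that all components of $Y$ are essential.
\begin{itemize}
\item[(1)] If $X$ has logarithmic good reduction, then $P$ acts trivially on $Y$.
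\item[(2)] If $P$ acts trivially on $Y$, then $X$ has logarithmic good reduction over $K_{p^a}$ for some $a$.
\item[(3)] If $P$ acts trivially on $Y$ and $\cO_Y$ has no non-zero global derivation, then $X$ has logarithmic good reduction over $K$, and a saturated model over a tame extension.
\end{itemize}
\end{theo}

A stable curve has no vector fields, and its automorphisms act faithfully on its Jacobian \cite[\S1]{DM}. Thus (1) and (3) recover the criterion of Saito and Stix. The same cohomological criterion follows in any dimension if $Y$ is smooth, not ruled, without vector fields, and no automorphism of order $p$ acts trivially on $H^*(Y,\Q_\ell)$. The condition on vector fields cannot be dropped (Remark \ref{rema:twists}).

Finally, the index $\iota(X)$, which is the subject of \cite{MS}, can be read off from the action in Theorem \ref{theo:main}.(c). Let $K^t$ be the maximal tame extension of $K$.

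\begin{theo}\label{theo:index}
Take a model as in Theorem \ref{theo:main}.\textup{(c)}, and let $q$ be the $p$-part of $n$. Then the $p$-part of $\iota(X)$ is the smallest length of a $\mu_q$-orbit on its special fibre. In particular, $X(K^t)\neq\emptyset$ if and only if $\mu_q$ has a fixed point there.
\end{theo}

We do not prove potential semistable reduction, which remains open in general. In Theorems \ref{theo:lattice} and \ref{theo:inertia}, the existence of $\cY$ is a hypothesis.

\subsection{Structure of the paper}
In \S\ref{sec:kummer} we attach to a model a scheme with a $\Gm$-action. It presents the normalised base change to a root stack, a point of view which also appears in \cite{BV}. In \S\ref{sec:descent} we show that this scheme is log smooth under condition (b) of Theorem \ref{theo:main}.

In \S\ref{sec:torific} we blow it up so that its quotient becomes log smooth. The ideals used there are the torific ideals of Abramovich--de~Jong \cite{AdJ}, and the splitting of cones follows \cite{AKMW}; see also \cite{AT}. We give the argument in full, since we need log smoothness over $R$ in the presence of non-reduced stabilisers. The criteria are proven in \S\ref{sec:criteria}, and \S\ref{sec:index} treats the index and gives examples.

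\subsection{Notation and conventions}
Put $S=\Spec R$. A flat $S$-scheme carries the log structure given by the functions invertible on its generic fibre, unless another one is specified. We say that $X$ has \emph{logarithmic good reduction} if it has a log smooth model in the above sense, that is, a projective one. If $\cX$ is log smooth, then $\cX_L$ is its base change as an fs log scheme and is log smooth over $R_L$.

We use the following facts on log regular schemes \cite{Kato,Niz}. The log structure consists of the functions invertible on its locus of triviality. A log blow-up is log regular, and is the normalised blow-up of the corresponding ideal. A suitable sequence of log blow-ups makes the scheme regular, with strict normal crossings boundary.

A flat $R$-scheme of finite type with smooth generic fibre and reduced special fibre is normal. Hence, if $\cX_L$ has reduced special fibre, then $\cX_{L'}=\cX_L\otimes R_{L'}$ for every finite extension $L'/L$.

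\section{Generic log smoothness and Kummer covers}\label{sec:kummer}

We will use the description of the log smooth locus in \cite[Proposition 2.5]{MS}, in the following form.

\begin{lemm}[Mitsui--Smeets]\label{lemm:MS}
Let $\cW$ be a flat $S$-scheme of finite type, with smooth geometrically integral generic fibre, which is log regular in the Zariski topology. Let $x$ be a closed point of $\cW_s$. Then $\cW$ fails to be log smooth at $x$ if and only if $\pi=wf^p$ in $\cO_{\cW,x}$ for some $f$ and some unit $w$ whose restriction to the log stratum of $x$ has differential zero at $x$.
\end{lemm}

Applying this at general points of a component gives:

\begin{lemm}\label{lemm:generic}
Let $E$ be a component of multiplicity $m$ of the special fibre of a model $\cX$. Write $\pi=wf^m$, with $f$ a uniformiser of $\cO_{\cX,E}$. Then $\cX$ is log smooth at the generic point of $E$ if and only if $p\nmid m$ or $\overline w\notin k(E)^p$. \qed
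\end{lemm}

Fix $n\geq1$ and put
$$T=\Spec R[\tau,u^{\pm1}]/(\tau^n-u\pi).$$
This scheme is regular. It is log smooth over $S$, with chart $\N\to\N\oplus\Z$, $1\mapsto(n,-1)$. The grading $\deg\tau=1$, $\deg u=n$ defines an action of $\Gm$, and the subscheme $u=1$ is $\Spec R_n$.

For a model $\cX$, let $\cZ_n(\cX)$ be the normalisation of $\cX\times_ST$. The action of the smooth group $\Gm$ lifts to it. An element $f\tau^i$ with $f\in K(X)$ is integral exactly when $f^n\pi^i$ is. Therefore
$$\cZ_n(\cX)=\Spec_\cX\cA,\qquad \cA=\bigoplus_{i\in\Z}\cA_i,\qquad \cA_i=\cO_\cX\big(\lfloor\tfrac in\cX_s\rfloor\big)\,\tau^i,$$
and $\cA_0=\cO_\cX$. Let $\cY_n(\cX)$ be the subscheme $u=1$. It is flat over $R_n$, has generic fibre $X_{K_n}$ and carries an action of $\mu_n$. It need not be normal.

\begin{lemm}\label{lemm:reduced}
The special fibre of $\cY_n(\cX)$ is reduced if and only if $\cX$ is generically log smooth and all multiplicities of $\cX_s$ divide $n$. In that case $\cY_n(\cX)=\cX_{K_n}$.
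\end{lemm}

\begin{proof}
The special fibre has structure sheaf $\bigoplus_{i \bmod n}\cA_i/\tau\cA_{i-1}$. The $\cA_i$ are reflexive, so this sheaf has no embedded points. We may therefore work over the generic point of a component $E$. Let $m,f,w$ be as in Lemma \ref{lemm:generic}.

Give a homogeneous element $g\tau^i$ the value $\operatorname{ord}_E(g)+im/n$. It lies in $\cA$ if and only if its value is non-negative. It is nilpotent modulo $\tau$ if its value is positive, and it is divisible by $\tau$ if and only if its value is at least $m/n$. The smallest positive value is $\gcd(m,n)/n$, so reducedness forces $m\mid n$.

If $m\mid n$, the algebra in question is
\begin{equation}\label{eq:residue}
k(E)[\zeta]/(\zeta^m-\overline w),\qquad \zeta=\tau^{n/m}/f .
\end{equation}
It is reduced if and only if $p\nmid m$ or $\overline w\notin k(E)^p$. This proves the equivalence. In that case $\cY_n(\cX)$ is normal, and it is finite and birational over $\cX\otimes R_n$.
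\end{proof}

\begin{lemm}\label{lemm:converse}
Let $\cY$ be a flat projective $R_n$-scheme with generic fibre $X_{K_n}$ and reduced special fibre, to which the action of $\mu_n$ extends. Then $\cX=\cY/\mu_n$ is a generically log smooth model of $X$, and $\cY=\cY_n(\cX)=\cX_{K_n}$.
\end{lemm}

\begin{proof}
The scheme $\cY$ is normal, and hence so is $\cX$. The action is a $\Z/n$-grading of $\cO_\cY$ over $\cO_\cX$. By normality, the part of degree $i$ consists of all integral elements $g\tau^i$, so it equals $\cA_i$. Now apply Lemma \ref{lemm:reduced}.
\end{proof}

\section{Descent of log smoothness}\label{sec:descent}

\begin{prop}\label{prop:descent}
Let $\cX$ be potentially and generically log smooth, and let $n$ be divisible by the multiplicities of $\cX_s$. Then $\cZ=\cZ_n(\cX)$ is log smooth over $T$, and hence over $S$. Moreover, $\cY_n(\cX)$ is a saturated model.
\end{prop}

\begin{proof}
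Choose $L\supset K_n$ such that $\cX_L$ is log smooth, and a uniformiser $\varpi$ of $L$. By Lemma \ref{lemm:reduced}, $\cX_L=\cY_n(\cX)\otimes_{R_n}R_L$ has reduced special fibre. Put $T'=\Spec R_L[g^{\pm1}]$, and map it to $T$ by $\tau\mapsto g\pi^{1/n}$ and $u\mapsto g^n$. This morphism is finite and faithfully flat. The action of $\Gm$ gives an isomorphism
$$\cZ':=\cZ\times_TT'\cong\Gm\times\cX_L .$$
So $\cZ'$ is log smooth over $T'$, with reduced fibres. We will descend a chart.

Take a closed point $z$ of $\cZ_s$ and a point $z'$ of $\cZ'$ above it. Let $A\subset A'$ be the strict henselisations at these points. The map $A/\tau\to A'/\varpi$ is faithfully flat and radicial, being a base change of the strict localisation of $g\mapsto g^n$. Hence $A/\tau$ is reduced, and the two rings have the same set $V$ of minimal primes. We view the elements of $V$ as valuations $\nu$ with $\nu(\pi)=1$. Their value group on $A$ is $\frac1n\Z$.

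We claim that
\begin{equation}\label{eq:edges}
\nu(f)-\nu'(f)\in\tfrac1n\Z\qquad\text{for all }f\in A'[1/\pi]^\times\text{ and }\nu,\nu'\in V .
\end{equation}
The cone of the log structure at $z'$ is the cone over a polytope with vertex set $V$. It suffices to treat two vertices joined by an edge. At the generic point of the corresponding stratum, $\cZ'$ is \'etale locally smooth over a relative curve $xy=\varpi^b$, and $f$ is a unit times $x^i\varpi^j$. So $\nu(f)-\nu'(f)$ is a multiple of $\nu(\varpi^b)$.

The Fitting ideal of $\Omega^1_{\cZ'/T'}$ which defines the non-smooth locus is $(x,y)$ at that point. Its inverse image in the local ring of $T'$ along $\varpi=0$ is $(\varpi^b)$. Both constructions commute with the flat base change $T'\to T$. Thus $\varpi^b$ is a unit times a power of $\tau$, which proves \eqref{eq:edges}.

Since $A'/\varpi$ is reduced, $\varpi$ is primitive in the lattice $A'[1/\pi]^\times/A'^\times$. Complete it to a basis $\varpi,f_1,\dots,f_r$. By \eqref{eq:edges}, after multiplying the $f_i$ by powers of $\varpi$, all $\nu(f_i)$ lie in $\frac1n\Z$. Then $\operatorname{div}f_i$ is the pullback of a Weil divisor on $\Spec A$, and this divisor is principal by faithfully flat descent. Changing the $f_i$ by units, we may therefore assume that $f_i\in A[1/\pi]^\times$.

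Consider the fs monoid
$$Q=\{(a,c)\in\Z^r\times\Z : f^a\tau^c\in A\}$$
and the $T$-scheme $B=T\otimes_{\Z[\N]}\Z[Q]$, where $1\in\N$ maps to $\tau$ and to $(0,1)$. It is log smooth over $T$, and there is a natural morphism $\Spec A\to B$.

For each $a$, the number $\min_\nu\nu(f^a)$ lies in $\frac1n\Z$. It follows that $B\times_TT'$ is the scheme defined in the same way from $A'$ and $\varpi,f_1,\dots,f_r$. Hence $\Spec A'\to B\times_TT'$ is strict. The forms $\operatorname{dlog}f_i$ are linearly independent in the fibre of the relative log cotangent bundle at $z'$, because their residues are. So this morphism is essentially smooth. By flat descent, $\Spec A\to B$ is essentially smooth too, and $\cZ$ is log smooth over $T$ at $z$.

The last assertion follows by restricting to $u=1$.
\end{proof}

\section{Construction of log smooth models}\label{sec:torific}

\begin{prop}\label{prop:torific}
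If $\cZ_n(\cX)$ is log smooth over $S$, then $\cX$ is dominated by a log smooth model.
\end{prop}

\begin{proof}
\emph{Step 1: the blow-ups.} Let $\mathcal J\subset\cA$ be a homogeneous ideal which is trivial on the generic fibre. Its normalised blow-up is $\cZ_n(\cX_1)$, where $\cX_1$ is the normalised blow-up of the ideal of $\cO_\cX$ generated by the elements $h^nu^{-\deg h}$, for $h\in\mathcal J$ homogeneous. Indeed, these elements generate a reduction of $\mathcal J^n$.

This applies to every log blow-up of $\cZ=\cZ_n(\cX)$. The action and the projection $\Gm\times\cZ\to\cZ$ are smooth, and hence strict. The two pullbacks of a coherent ideal of the characteristic monoid are constant along each $\Gm\times\{z\}$, and they agree along $\{1\}\times\cZ$. So they are equal. We may therefore assume that $\cZ$ is regular, with strict normal crossings special fibre.

For $0\leq c<n$, let $\mathcal I_c$ be the ideal generated by $\cA_c$. It contains $\tau^c$. Let $\cZ_n(\cX')$ be the normalised blow-up of $\prod_c\mathcal I_c$. We show that $\cX'$ is log smooth at each closed point $x'$ of $\cX'_s$. Let $x$ be the image of $x'$ in $\cX$.

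\smallskip
\emph{Step 2: homogeneous coordinates.} The graded ring $A=\cA\otimes\cO_{\cX,x}$ has a unique maximal homogeneous ideal $\fm$. We have $A/\fm=k[w^{\pm1}]$, where $w$ is a homogeneous unit whose degree $e>0$ divides $n$. The components of the special fibre have homogeneous equations $x_1,\dots,x_r$, and
$$\pi=v\,x_1^{a_1}\cdots x_r^{a_r}$$
with $v$ a homogeneous unit. Complete the $x_i$ to a homogeneous basis of $\fm/\fm^2$. Let $z_1,\dots,z_s\in\fm$ be homogeneous lifts of those added basis elements whose degrees are \emph{not} divisible by $e$.

The ring $\overline A=A/(x_i,z_j)$ is regular. By Krull's intersection theorem, it is concentrated in degrees divisible by $e$. Moreover:
\begin{equation}\label{eq:star}
\text{some $a_i$ is prime to $p$, or $dv$ vanishes nowhere in $\Omega^1_{\overline A/k}\otimes A/\fm$.}
\end{equation}
Indeed, Lemma \ref{lemm:MS} gives this with $A/(x_i)$ in place of $\overline A$. Along the orbit $\Spec A/\fm$, the form $dv$ has no $dz_j$-component, since its degree is divisible by $e$.

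Give $A$ the auxiliary log regular structure $\N^{r+s}\to A$ defined by the $x_i$ and the $z_j$. Put $M=\Z^{r+s}$, and write $\chi^m$ for the monomial with exponent $m\in M$. Thus $\pi=v\chi^a$. Let $\Gamma_c\subset\N^{r+s}$ be the set of exponents whose degree is congruent to $c$ modulo $e$.

The monomials with exponents in $\Gamma_c$ generate $\mathcal I_cA$. They lie in it because $w$ is a unit. Conversely, every homogeneous element whose degree is not divisible by $e$ lies in $(x_i,z_j)$. Expanding repeatedly, we see that $A_c$ lies in the ideal of these monomials modulo any power of $\fm$, and we conclude by Krull's theorem.

Our blow-up is therefore the log blow-up given by the coarsest subdivision of $\mathbf R_{\geq0}^{r+s}$ on which all the functions
$$\psi_c(\nu)=\min_{m\in\Gamma_c}\langle m,\nu\rangle$$
are linear.

\smallskip
\emph{Step 3: the auxiliary divisors split off.} Let $\delta_j$ be the basis vector of $\mathbf R^{r+s}$ corresponding to $z_j$, and let $\delta_j^*\in M$ be the exponent of $z_j$. Since $\tau$ is a unit times a monomial in the $x_i$, each $\psi_c$ vanishes on the face spanned by the $\delta_j$. This face is therefore not subdivided. On every ray of the subdivision other than the $\delta_j$, the exponent $a$ is positive.

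Take a maximal cone
$$\sigma=\{\nu\geq0 : \psi_c(\nu)=\langle m_c,\nu\rangle\text{ for all }c\},\qquad m_c\in\Gamma_c,$$
and put $J=\{j:\delta_j\in\sigma\}$. Then $\langle m_c,\delta_j\rangle=0$ for $j\in J$. For $j\in J$, put $\epsilon_j=\delta_j^*-m_{c_j}$, where $c_j\equiv\deg z_j \bmod n$. This exponent has degree divisible by $e$ and is non-negative on $\sigma$. The families $(\epsilon_j)_{j\in J}$ and $(\delta_j)_{j\in J}$ are dual.

For $\nu\in\sigma$, we claim that
$$\nu'=\nu-\sum_{j\in J}\langle\epsilon_j,\nu\rangle\,\delta_j$$
lies in $\sigma$. Its coordinate along $\delta_j$ is $\langle m_{c_j},\nu\rangle\geq0$. If $m\in\Gamma_c$, then $\widetilde m=m-\sum_{j\in J}\langle m,\delta_j\rangle\epsilon_j$ also lies in $\Gamma_c$. Hence
$$\langle m,\nu'\rangle=\langle\widetilde m,\nu\rangle\geq\langle m_c,\nu\rangle=\langle m_c,\nu'\rangle,$$
which proves the claim. Dually,
$$\sigma^\vee\cap M=Q'\oplus\bigoplus_{j\in J}\N\epsilon_j,$$
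where $Q'$ consists of the elements vanishing on the $\delta_j$ with $j\in J$. The monoid $Q'$ contains $a$, and each of its elements divides a multiple of $a$.

\smallskip
\emph{Step 4: log regularity of the quotient.} Put $B=\cO_{\cX',x'}$, and let $A'$ be the graded ring of $\cZ_n(\cX')$ over $B$. Choose $\sigma$ such that $x'$ lies in its chart. Invert the elements of $\sigma^\vee\cap M$ which are units of $A'$. We obtain a chart
$$U\oplus Q\oplus\bigoplus_{j\in J'}\N\epsilon_j\longrightarrow A',$$
where $U$ is a lattice, $J'\subset J$, and $Q$ is a sharp fs monoid contained in a localisation of $Q'$. The ring of the closed stratum is a localisation of $\overline A[U]$.

Let $e'\Z$ be the group generated by $e$ and the degrees of the elements of $U$. Choose a homogeneous unit $w'$ of degree $e'$, and put $Q^+=Q\setminus\{0\}$. By log regularity, $C=A'/Q^+A'$ is regular, of codimension $\operatorname{rank}Q$. Its maximal homogeneous ideal is generated in degrees $e'\Z$, and its graded residue field lies in these degrees. So $C=C_0[w'^{\pm1}]$, with $C_0$ regular of dimension $\dim B-\operatorname{rank}Q$.

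Let $Q_0\subset Q$ be the submonoid of elements of degree divisible by $e'$. Map it to $B$ by $q\mapsto\chi^qw'^{-\deg q/e'}$. We claim that $B/Q_0^+B=C_0$.

An element of degree $0$ in $Q^+A'$ is a sum of terms $\chi^qh$, with $q\in Q^+$ and $h$ homogeneous. If $q\notin Q_0$, then $h$ vanishes in $C$ for reasons of degree, so we can expand $h$ in the same way. This process stops, since a sum of sufficiently many elements of $Q^+$ lies in $Q_0^++Q$. The claim follows.

Thus $Q_0$ defines a log regular structure on $B$. The elements of $Q_0$ are invertible in $B[1/\pi]$, and $\pi$ is a unit times one of them. So this is the natural log structure of $\cX'$.

\smallskip
\emph{Step 5: log smoothness.} Suppose that $\cX'$ is not log smooth at $x'$. By Lemma \ref{lemm:MS}, we can write $\pi=w_1\chi^{pq}$ in $A'$, with $q\in Q_0$ and $w_1$ a unit whose differential on the closed stratum vanishes at the points above $x'$. Here we use that this stratum maps to the stratum of $x'$, and that $p$-th powers of units have zero differential.

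Comparing with $\pi=v\chi^a$, we find $a=pq+b$ with $b\in U$, and $w_1=v\chi^b$. On $\Spec\overline A[U]$, the form $\operatorname{dlog}v+\operatorname{dlog}\chi^b$ can vanish at a point only if $b\in pU$ and $dv$ vanishes there. Then $a\in pM$, which contradicts \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Clearly (a) implies (b). Propositions \ref{prop:descent} and \ref{prop:torific} show that (b) implies (a) and (c), in the precise form stated. Lemma \ref{lemm:converse} shows that (c) implies (b).

The ideal of the closure in (d) is homogeneous for the $\Z/n$-grading with $\deg\tau=1$ and $\deg x_i=0$. So (d) implies (c). Conversely, let $\cY$ be as in (c). Choose a line bundle on $\cY/\mu_n$ whose pullback is very ample. The global sections of this pullback form a graded free $R_n$-module, which has a homogeneous basis. Its members have the form $\tau^{a_i}x_i$, with $x_i$ defined over $K$. This gives (d).
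\end{proof}

\section{Criteria on a given model}\label{sec:criteria}

Let $\theta$ be a non-zero $m$-canonical form on $X_L$, and let $\nu$ be the valuation of a component of the special fibre of a model $\mathcal V$ of $X_L$. Write $\operatorname{ord}_\nu\theta$ for the order of $\theta$ along this component, as a rational section of the $m$-th power of $\omega_{\mathcal V/R_L}(\mathcal V_{s,\mathrm{red}}-\mathcal V_s)$. If $\cW$ is a log smooth model of $X_L$, then
\begin{equation}\label{eq:discrepancy}
\operatorname{ord}_\nu\theta=\nu(\operatorname{div}_\cW\theta)+m\,a_\cW(\nu).
\end{equation}
The log discrepancy $a_\cW(\nu)$ is non-negative. It vanishes exactly when $\nu$ comes from a component of a log blow-up of $\cW$. This is standard for strict normal crossings models \cite[\S4]{MN}, and log blow-ups reduce us to that case.

\begin{rema}\label{rema:stable}
By \eqref{eq:discrepancy}, $H^0(\cW,\omega_\cW^{\otimes m})$ consists of the forms with $\operatorname{ord}_\nu\theta\geq0$ for all $\nu$. It is therefore independent of $\cW$ and stable under the Galois group. If $\omega_\cW$ is ample, it follows that $\cW$ is Galois equivariant.
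\end{rema}

\begin{prop}\label{prop:essential}
Let $\cX$ be a model such that, for some finite extension $L/K$, the model $\cX_L$ is saturated and all components of its special fibre are essential. Then $X$ has logarithmic good reduction if and only if $\cX$ is generically log smooth.
\end{prop}

\begin{proof}
The condition is sufficient by Theorem \ref{theo:main}. Conversely, let $\cX_0$ be a log smooth model of $X$, which we may take to have strict normal crossings. Let $\cW$ be a regular log blow-up of $\cX_{0,L}$, and let $\nu$ be the valuation of a component of the special fibre of $\cX_L$. We claim that $a_\cW(\nu)=0$.

If the component is not ruled, it appears on the regular scheme $\cW$ by Abhyankar's theorem \cite{Ab}. Otherwise, some $\theta\in H^0(\cX_L,\omega_{\cX_L}^{\otimes m})$ has $\operatorname{ord}_\nu\theta=0$. By Remark \ref{rema:stable}, $\theta$ is regular on $\cW$, and the claim follows from \eqref{eq:discrepancy}.

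So $\nu$ is given by a rational ray in the fan of $\cX_{0,L}$. Take a log blow-up $\cX_1$ of $\cX_0$ whose fan contains the image of this ray. Then $\nu$ comes from a component of $\cX_{1,L}$, and its restriction to $K(X)$ comes from a component of $\cX_1$. The model $\cX_1$ is log smooth, and the condition in Lemma \ref{lemm:generic} depends only on the valuation. Hence $\cX$ is generically log smooth.
\end{proof}

For the rest of this section, put $\cX=\cY/G$, so that $\cX_L=\cY$.

\begin{proof}[Proof of Theorem \ref{theo:lattice}]
Conditions (a) and (c) are equivalent by Proposition \ref{prop:essential}, and (a) implies (b).

Assume (b). The tame extension is some $K_n$ with $p\nmid n$, and $\cX_{K_n}$ is generically log smooth by Proposition \ref{prop:essential}. Suppose that along some component of $\cX_s$, the element $\pi$ is a $p$-th power times a unit with residue $1$. Since $p\nmid n$, the same holds for $\tau$ along every component above it. This contradicts Lemma \ref{lemm:generic}, and the same lemma now gives (c).

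Assume (c). The divisor on $\cY$ of a non-zero rational section of $H$ is $G$-invariant. It is thus the pullback of a Weil $\Q$-divisor $\Delta$ on $\cX$ with integral horizontal part. Choose $n$ divisible by the multiplicities of $\cX_s$ such that the pullback $\Delta_n$ of $\Delta$ to $\cY_n(\cX)=\cX_{K_n}$ is integral. Over the generic point of each component of $\cX_s$, it is the divisor of a power of $\tau$. Hence $H^0(\cX_{K_n},\cO(\Delta_n))$ is a graded $R_n$-module. It has a basis of elements $\tau^{a_i}s_i$, with $s_i\in H^0(X,H)$.

This lattice and $H^0(\cY,\cH)$ have the same base change to the valuation ring of $LK_n$. So $H^0(\cY,\cH)$ is the direct sum of its intersections with the lines $Ls_i$. This proves (d).

Assume (d). By Nakayama's lemma, $H^0(\cY,\cH)$ has a basis $(c_is_i)$. Put $n=[L:K]$, and choose $a_i$ such that $\tau^{a_i}$ and $c_i$ have the same valuation. The closure of $X_{K_n}$ in the projective space with coordinates $\tau^{a_i}s_i$ is stable under $\mu_n$. It becomes isomorphic to the base change of $\cY$ over $LK_n$, so its special fibre is reduced. By Lemma \ref{lemm:converse}, its quotient satisfies condition (b) of Theorem \ref{theo:main}. This proves (a).
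\end{proof}

The next lemma is a descent argument of the kind used for K3 surfaces in \cite{LM}.

\begin{lemm}\label{lemm:sigma}
Let $\cW$ be a model of $X_L$ with reduced special fibre $W$, and let $\varpi$ be a uniformiser of $L$. Let $\sigma\in\operatorname{Aut}(L/K)$ have order $p$. Assume that $\sigma$ extends to $\cW$ and acts trivially on $W$.
\begin{itemize}
\item[(1)] If $(\sigma-1)\cO_\cW\subset(\sigma\varpi-\varpi)\cO_\cW$, then $\cW$ is the base change of $\cW/\sigma$ from $R_L^\sigma$ to $R_L$.
\item[(2)] This inclusion holds if $\cO_W$ has no non-zero global derivation.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Let $O$ be the local ring of $\cW$ at a generic point of $W$. If $O$ had an invariant uniformiser $\varpi w$, then
$$\sigma\varpi-\varpi=\varpi\,(w-\sigma w)/\sigma w\in\varpi(\sigma\varpi-\varpi)O,$$
which is absurd. So $O/O^\sigma$ has ramification index $p$, and a uniformiser of $R_L^\sigma$ is one of $O^\sigma$. The normal scheme $\cW/\sigma$ therefore has reduced special fibre. Its base change is normal, and so equals $\cW$.

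(2) Let $i\geq1$ be maximal with $(\sigma-1)\cO_\cW\subset\varpi^i\cO_\cW$. Then $\varpi^{-i}(\sigma-1)$ induces a non-zero derivation $\cO_\cW\to\cO_W$. It cannot factor through $\cO_W$, so it does not kill $\varpi$. Thus $\sigma\varpi-\varpi$ generates $(\varpi^i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:inertia}]
(1) By Theorem \ref{theo:lattice} and Lemma \ref{lemm:reduced}, $Y$ is the special fibre of $\cY_n(\cX)$ for a suitable $n$. By \eqref{eq:residue}, its total ring of fractions is generated over the fields $k(E)$ by the residues of the functions $\pi^{1/m}/f$. Wild inertia multiplies $\pi^{1/m}$ by a unit congruent to $1$, so it fixes these residues.

(3) Apply Lemma \ref{lemm:sigma} to a central element of order $p$ in $P$. The quotient again has special fibre $Y$, so we can continue by induction. We find that $\cY/P$ has reduced special fibre. The multiplicities of $\cX_s$ therefore divide $n=[L^P:K]$, which is prime to $p$. We conclude by Lemma \ref{lemm:generic} and Theorem \ref{theo:main}.

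(2) Choose compatible roots $\pi^{1/p^a}$, and put $L_a=LK_{p^a}$. The union of the $K_{p^a}$ is deeply ramified, so the valuation of the different of $L_a/K_{p^a}$ tends to $0$ \cite[\S6.6]{GR}. The wild inertia groups of these extensions form a decreasing sequence of subgroups of $P$, which stabilises. If the limit is non-trivial, let $\sigma$ be a central element of order $p$ in it.

For a uniformiser $\varpi_a$ of $L_a$, the element $\sigma\varpi_a-\varpi_a$ generates the ideal spanned by $(\sigma-1)R_{L_a}$ and divides the different. For large $a$, it therefore divides a uniformiser $\varpi$ of $L$. Since $(\sigma-1)\cO_\cY\subset\varpi\cO_\cY$, Lemma \ref{lemm:sigma}.(1) applies to $\cY\otimes R_{L_a}$.

Pass to the quotient and repeat, increasing $a$ at each step. In the end, the multiplicities of the special fibre of $\cX_{K_{p^a}}$ are prime to $p$, and Theorem \ref{theo:main} applies.
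\end{proof}

\section{The index}\label{sec:index}

\begin{proof}[Proof of Theorem \ref{theo:index}]
By Lemma \ref{lemm:converse}, the given model is $\cY_n(\cX)$ for its quotient $\cX$. The scheme $\cZ=\cZ_n(\cX)$ is log smooth by Proposition \ref{prop:descent}. For a closed point $x$ of $\cX_s$, let $e(x)$ be the smallest positive degree of a homogeneous unit $w$ of $\cA\otimes\cO_{\cX,x}$. The points above $x$ have stabiliser $\mu_{e(x)}$. We must show that
$$v_p(\iota(X))=\min_x v_p\big(n/e(x)\big).$$

Put $e=e(x)$. In $\cO_{\cX,x}$, the element $\pi$ is a unit times $(\tau^e/w)^{n/e}$. So $n/e$ divides the degree of every closed point of $X$ specialising to $x$. This gives one inequality.

For the other, take a closed point $z\in\cZ$ above $x$. The element $\tau$ is primitive in the characteristic lattice at $z$, since its divisor is reduced. In each log blow-up of Step 1 of Proposition \ref{prop:torific}, choose a point above $z$ with the same characteristic lattice. The map of strata is \'etale and equivariant there. So the identity component of the stabiliser, and hence $v_p(e)$, is unchanged. We may thus assume that we are in the situation of Step 2, with $\tau$ a unit times $\chi^b$ and $b\in M$ primitive.

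In Step 4, choose $x'$ with $U=0$. Then $e'=e$. Since $\deg b\equiv1\bmod e$, the class $nb$ of $\pi$ is $n/e$ times a primitive element of $Q_0^{\mathrm{gp}}$. The multiplicities of the components attached to the rational rays in the cone of $x'$ therefore have greatest common divisor $n/e$. The index divides the multiplicity of every component of a regular model \cite[Theorem 8.2]{GLL}. Hence it divides $n/e$.
\end{proof}

We end with two families of examples, which show that the distinctions made in Theorem \ref{theo:inertia} are necessary.

\begin{rema}\label{rema:twists}
Let $K=k((\pi))$, and let $Y$ be a smooth, projective, non-ruled $k$-variety with a non-trivial action of $\mu_p$ or $\alpha_p$. Let $\mu_p$ act on $R_p$ as before, and let $\alpha_p$ act by translating $1/\tau$. Let $\cX$ be the quotient of $Y\times\Spec R_p$ by the diagonal action. Then $\cX_{K_p}=Y\times\Spec R_p$. The generic fibre $X$ becomes constant over a purely inseparable extension, so its $\ell$-adic cohomology is unramified.

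In the case of $\mu_p$, choose $h\in k(Y)$ of degree $1$. Then $f=\tau/h$ is an invariant uniformiser, and $\pi=h^pf^p$. The function $h^p$ is not a $p$-th power in the field of invariants. So $X$ has logarithmic good reduction. It has no saturated model over a tame extension: the proof of Proposition \ref{prop:essential} would make the non-ruled component $Y$ a component of that model, whereas its multiplicity remains divisible by $p$. By Theorem \ref{theo:index}, $X$ has a tame point exactly when $\mu_p$ has a fixed point on $Y$.

In the case of $\alpha_p$, let $\partial$ be the corresponding derivation, and choose $h\in k(Y)$ with $\partial h=1$. Then $f=(\tau^{-1}-h)^{-1}$ is an invariant uniformiser, and $\pi=(1+f^ph^p)^{-1}f^p$. By Lemma \ref{lemm:generic} and Proposition \ref{prop:essential}, $X$ does not have logarithmic good reduction.

Ordinary and supersingular elliptic curves give the two behaviours found in \cite{MS}. Any variety with a non-zero vector field carries an action of one of these two groups, and there are surfaces of general type with vector fields \cite{La}. So the equivalences of Saito and Stix already fail for surfaces of general type.
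\end{rema}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, \emph{On the valuations centered in a local domain}. American Journal of Mathematics 78 (1956), 321--348.

\bibitem{AdJ} D. Abramovich \& A. J. de Jong, \emph{Smoothness, semistability, and toroidal geometry}. Journal of Algebraic Geometry 6 (1997), 789--801.

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki \& J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}. Journal of the American Mathematical Society 15 (2002), 531--572.

\bibitem{AT} D. Abramovich \& M. Temkin, \emph{Torification of diagonalizable group actions on toroidal schemes}. Journal of Algebra 472 (2017), 279--338.

\bibitem{BS} A. Bellardini \& A. Smeets, \emph{Logarithmic good reduction of abelian varieties}. Mathematische Annalen 369 (2017), 1435--1442.

\bibitem{BV} G. Bresciani \& A. Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}. Manuscripta Mathematica 173 (2024).

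\bibitem{DM} P. Deligne \& D. Mumford, \emph{The irreducibility of the space of curves of given genus}. Publications Math\'ematiques de l'IH\'ES 36 (1969), 75--109.

\bibitem{GLL} O. Gabber, Q. Liu \& D. Lorenzini, \emph{The index of an algebraic variety}. Inventiones Mathematicae 192 (2013), 567--626.

\bibitem{GR} O. Gabber \& L. Ramero, \emph{Almost ring theory}. Lecture Notes in Mathematics 1800, Springer, 2003.

\bibitem{IT} L. Illusie \& M. Temkin, \emph{Gabber's modification theorem}, Expos\'es VIII and X. Ast\'erisque 363--364 (2014).

\bibitem{Kato} K. Kato, \emph{Toric singularities}. American Journal of Mathematics 116 (1994), 1073--1099.

\bibitem{La} W. Lang, \emph{Examples of surfaces of general type with vector fields}. In: Arithmetic and geometry II, Birkh\"auser, 1983, 167--173.

\bibitem{LM} C. Liedtke \& Y. Matsumoto, \emph{Good reduction of K3 surfaces}. Compositio Mathematica 154 (2018), 1--35.

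\bibitem{Lo} R. Lodh, \emph{Log smooth curves over discrete valuation rings}. Manuscripta Mathematica 167 (2022).

\bibitem{MS} K. Mitsui \& A. Smeets, \emph{Logarithmic good reduction and the index}. arXiv preprint, 2017.

\bibitem{MN} M. Musta\c{t}\u{a} \& J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}. Algebraic Geometry 2 (2015), 365--404.

\bibitem{Niz} W. Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}. Journal of Algebraic Geometry 15 (2006), 1--29.

\bibitem{Sa} T. Saito, \emph{Vanishing cycles and geometry of curves over a discrete valuation ring}. American Journal of Mathematics 109 (1987), 1043--1085.

\bibitem{Sa2} T. Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}. Journal of Algebraic Geometry 13 (2004), 287--321.

\bibitem{St} J. Stix, \emph{A logarithmic view towards semistable reduction}. Journal of Algebraic Geometry 14 (2005), 119--136.

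\end{thebibliography}
\end{document}
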